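\documentclass[preprint,11pt]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{xcolor}
\usepackage{tikz}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue!45!black,citecolor=blue!45!black,urlcolor=blue!45!black]{hyperref}

\allowdisplaybreaks
\setlist{leftmargin=*,itemsep=1pt,topsep=3pt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Nzero}{\mathbb N_0}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\begin{frontmatter}

\title{Solutions to Two Problems of S\'andor and Yang on Increasing Representation Functions}
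\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given $A\subseteq\Nzero$, write $R_h(A,n)$ for the number of ordered $h$-tuples of elements of $A$ with sum $n$. Erd\H{o}s, S\'ark\"ozy and S\'os showed that an infinite set for which $R_2(A,n)$ is eventually increasing must be cofinite. The question of which densities are possible for $h\ge3$ goes back to Dombi (2002). We answer it completely.
\begin{itemize}
\item For all $0\le\alpha\le\beta\le1$, there is a set $A$ of lower density $\alpha$ and upper density $\beta$ such that $R_h(A,n)$ is strictly increasing on $\Nzero$ for every $h\ge3$. This solves two problems of S\'andor and Yang.
\item For every $0\le\gamma<2/3$, there is such a set with $A(n)\sim n/(\log n)^{\gamma}$ and $R_3(A,n)-R_3(A,n-1)\sim A(n)^3/n^2$. For $\gamma>2/3$, no set satisfies these two asymptotic formulas.
\end{itemize}
\end{abstract}

\end{frontmatter}

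\section{Introduction}

Write $\Nzero=\{0,1,2,\ldots\}$ and $\mathbb N=\{1,2,\ldots\}$. For $A\subseteq\Nzero$ and $h\ge1$, let $R_h(A,n)$ count the solutions of
\[
a_1+\cdots+a_h=n,\qquad a_1,\ldots,a_h\in A.
\]
The solutions with $a_1\le\cdots\le a_h$ are counted by $R_h^{\le}(A,n)$, and those with $a_1<\cdots<a_h$ by $R_h^{<}(A,n)$. Put $A(n)=|A\cap[0,n]|$. The lower and upper limits of $A(n)/n$ are the \emph{lower} and \emph{upper density} of $A$. When they agree, their common value is the \emph{density} of $A$.

For two summands, monotonicity is a very strong condition. Erd\H{o}s, S\'ark\"ozy and S\'os~\cite{ESSIV} proved that if $A$ is infinite and $R_2(A,n+1)\ge R_2(A,n)$ for all large $n$, then $\Nzero\setminus A$ is finite. For the functions $R_2^{\le}$ and $R_2^{<}$, see \cite{ESSIV,ESSV,Bal} and the survey~\cite{SS}.

With more summands there is more freedom. In 2002, Dombi~\cite{Dombi} used the Rudin--Shapiro sequence to construct a set of density $1/2$ for which $R_h(A,n)$ is eventually increasing for every $h\ge5$. He asked whether, for $h\ge3$, a density other than $1/2$ can occur. He also conjectured that three summands behave like two. Bell and Shallit~\cite{BS} disproved this conjecture by removing a sparse infinite set from $\Nzero$, and Kiss, S\'andor and Yang~\cite{KSY} enlarged the class of sets that may be removed. These examples have density $1$. Shallit~\cite{Shallit} found a set of lower density $2/3$ and upper density $8/9$ for which $R_3(A,n)$ is strictly increasing. On the other hand, sufficiently sparse infinite sets cannot have an increasing representation function; see Kiss~\cite{Kiss}.

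Recently, S\'andor and Yang~\cite{SY} gave a co-infinite set of density $1$ for which $R_h(A,n)$ is strictly increasing on all of $\Nzero$ for every $h\ge3$. They noted that Dombi's question remains open for prescribed densities below $1$, and they stated it in the following two forms.

\begin{problem}[S\'andor--Yang~\cite{SY}]\label{p1}
For which $d\in[0,1)$ is there a set $A\subseteq\Nzero$ of density $d$ such that $R_h(A,n)$ is strictly increasing for every $h\ge3$?
\end{problem}

\begin{problem}[S\'andor--Yang~\cite{SY}]\label{p2}
Given $0\le\alpha<\beta\le1$, is there a set $A\subseteq\Nzero$ of lower density $\alpha$ and upper density $\beta$ such that $R_h(A,n)$ is strictly increasing for every $h\ge3$?
\end{problem}

To our knowledge, no admissible value of $d$ in Problem~\ref{p1} was known, even if one asks only that $R_3(A,n)$ be eventually increasing. Our first result solves both problems.

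\begin{theorem}\label{thm:densities}
Let $0\le\alpha\le\beta\le1$. There is a set $A\subseteq\Nzero$ of lower density $\alpha$ and upper density $\beta$ such that $R_h(A,n+1)>R_h(A,n)$ for all $h\ge3$ and $n\ge0$.
\end{theorem}

We deduce this from a theorem that prescribes the counting function and also gives the size of the increments. Call $f\colon\mathbb N\to(0,1]$ \emph{slowly varying} if
\[
\max_{n\le m\le2n}\left|\frac{f(m)}{f(n)}-1\right|\longrightarrow0\qquad(n\to\infty).
\]

\begin{theorem}\label{thm:main}
Let $\gamma<2/3$, and let $f\colon\mathbb N\to(0,1]$ be slowly varying, with $f(n)\ge(\log n)^{-\gamma}$ for all large $n$. There is a set $A\subseteq\Nzero$ with $A(n)\sim nf(n)$ such that the following hold for every $h\ge3$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $R_h(A,n+1)>R_h(A,n)$ for all $n\ge0$.
\item $R_h(A,n)-R_h(A,n-1)\sim f(n)^hn^{h-2}/(h-2)!$ as $n\to\infty$.
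\item $R_h^{\le}(A,n)$ and $R_h^{<}(A,n)$ are eventually strictly increasing.
\end{enumerate}
\end{theorem}

The exponent $2/3$ in Theorem~\ref{thm:main} is best possible.

\begin{theorem}\label{thm:sharp}
Let $f\colon\mathbb N\to(0,1]$ be slowly varying. Suppose that $A\subseteq\Nzero$ satisfies $A(n)\gg nf(n)$ and $|R_3(A,n)-R_3(A,n-1)|\ll nf(n)^3$ for all large $n$. Then $f(n)\gg(\log n)^{-2/3}$ for all large $n$.
\end{theorem}

Theorem~\ref{thm:sharp} concerns increments of the expected order. It does not exclude sparser sets whose increments are positive but very irregular, and we do not determine how sparse such sets can be.

\subsection{Proof overview}

The following sketches are informal, and the proofs do not depend on them.

\medskip
\noindent\textbf{Proof sketch of Theorem~\ref{thm:main}.}
The essential case is $h=3$. Suppose that we cut $[N,2N)$ into cells of length $\ell$ and put each cell into $A$ independently with probability $p$. The increments of $R_3$ then have mean of order $p^3N$ and fluctuations of order $p^{3/2}N$. Neither quantity depends on $\ell$, so changing the cell length gains nothing.

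We therefore use many cell lengths at once. We split $[N,2N)$ into $J=(\log N)^{1-o(1)}$ pieces and give the pieces very different cell lengths; see Figure~\ref{fig:pieces}. Triples of summands that do not all lie in one piece then contribute very little to the fluctuation. A given integer can be a sum of three elements of a single piece for at most one piece. Thus the typical fluctuation drops to $p^{3/2}N/J$.

We need to control every integer, and with independent cells this would cost a factor $\sqrt{\log N}$. To reach the exponent $2/3$, we remove almost all of this factor. Within a piece, the unusually large fluctuations are rare and have small Fourier coefficients. We cancel them by a small perturbation $G+G'+B$, where $G$ and $G'$ are Gaussian vectors and $B$ is bilinear in $G$ and $G'$. Its convolution cube has a mean that we can prescribe. Finally, we round the result to a vector of zeros and ones. The fluctuation is now at most $p^{3/2}N(\log N)^{-1+o(1)}$ everywhere, which is $o(p^3N)$ in the range of the theorem.

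Correcting the few large values of an almost flat object by a random perturbation is in the spirit of Kahane's construction of ultraflat polynomials~\cite{Kahane}. The last step is randomized rounding~\cite{RT}.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x=1cm,y=1cm,every node/.style={font=\small}]
\foreach \i in {1} \fill[black!30] ({0.8*\i},0) rectangle ({0.8*\i+0.8},0.5);
\foreach \i in {1,2,6,11,14} \fill[black!30] ({3.2+0.2*\i},0) rectangle ({3.4+0.2*\i},0.5);
\foreach \i in {2,5,6} \fill[black!30] ({6.4+0.4*\i},0) rectangle ({6.8+0.4*\i},0.5);
\foreach \i in {1,5,6,10,15,17,22,23,27,30} \fill[black!30] ({9.6+0.1*\i},0) rectangle ({9.7+0.1*\i},0.5);
\foreach \i in {1,2,3} \draw[gray] ({0.8*\i},0)--({0.8*\i},0.5);
\foreach \i in {1,...,15} \draw[gray] ({3.2+0.2*\i},0)--({3.2+0.2*\i},0.5);
\foreach \i in {1,...,7} \draw[gray] ({6.4+0.4*\i},0)--({6.4+0.4*\i},0.5);
\foreach \i in {1,...,31} \draw[gray] ({9.6+0.1*\i},0)--({9.6+0.1*\i},0.5);
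\draw (0,0) rectangle (12.8,0.5);
\foreach \x in {0,3.2,6.4,9.6,12.8} \draw[very thick] (\x,-0.15)--(\x,0.65);
\node[below] at (0,-0.15) {$N$};
\node[below] at (12.8,-0.15) {$2N$};
\end{tikzpicture}
\caption{A dyadic interval split into four pieces with different cell lengths. The shaded cells belong to $A$.}
\label{fig:pieces}
\end{figure}

\medskip
\noindent\textbf{Proof sketch of Theorem~\ref{thm:sharp}.}
We use the method of Erd\H{o}s and Fuchs~\cite{EF}, which was applied to monotonicity questions in \cite{ESSIV,Kiss}. Let $F$ be the generating function of $A$. Parseval's identity bounds the mean square of $F(z)$ from below and that of $(1-z)F(z)^3$ from above. H\"older's inequality compares the two at the cost of a factor $(\log N)^{2/3}$.

\medskip
\noindent\textbf{Notation.}
Sequences are functions on $\mathbb Z$, extended by zero outside their stated domain. Intervals of indices consist of integers. We write $u*v$ for convolution, $u^{*h}$ for the $h$-fold convolution power, and $u^{*0}=\one_{\{0\}}$. Put $\Delta u(n)=u(n)-u(n-1)$, so that $\Delta(u*v)=(\Delta u)*v$. When $A$ is clear, we write $R_h=\one_A^{*h}$. For finitely supported $u$, let
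\[
\widehat u(\theta)=\sum_xu(x)e^{2\pi ix\theta},\qquad
\norm u_*=\max_\theta|\widehat u(\theta)|.
\]
Then $\norm{u*v}_2\le\norm u_*\norm v_2$ and $\norm{u*v}_*\le\norm u_*\norm v_*$. For a random variable $F$, put $\norm F_{(r)}=(\Ex|F|^r)^{1/r}$. The notations $X\ll Y$ and $X=O(Y)$ have the same meaning. Logarithms are natural unless a base is shown.

\section{Proof of Theorems \ref{thm:densities} and \ref{thm:main}}\label{sec:main}

We may assume that $0<\gamma<2/3$. Put
\[
\varepsilon=\frac12\left(1-\frac{3\gamma}2\right)\in\left(0,\frac12\right).
\]
Until the proof of Theorem~\ref{thm:main} at the end of this section, implied constants depend only on $\gamma$.

We use four standard inequalities. Let $D_1,D_2,\ldots$ be a finite martingale difference sequence. If $|D_i|\le a_i$, then the Azuma--Hoeffding inequality~\cite{Azuma} gives
\begin{equation}\label{eq:azuma}
\Prob\Bigl(\Bigl|\sum_iD_i\Bigr|>t\Bigr)\le2\exp\Bigl(-\frac{t^2}{2\sum_ia_i^2}\Bigr).
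\end{equation}
If $|D_i|\le a$ and the conditional variances always have sum at most $v$, then Freedman's inequality~\cite{Freedman} gives
\begin{equation}\label{eq:freedman}
\Prob\Bigl(\Bigl|\sum_iD_i\Bigr|>t\Bigr)\le2\exp\Bigl(-\frac{t^2}{2v+2at}\Bigr).
\end{equation}
Now let $r\ge2$. If $F$ is a real function of independent $\{0,1\}$-valued variables, and $F^{(i)}$ is its value after the $i$th variable is flipped, then \cite[Theorem~2]{BBLM} gives
\begin{equation}\label{eq:bblm}
\norm{F-\Ex F}_{(r)}\ll\sqrt r\,\Bigl\lVert\Bigl(\sum_i(F^{(i)}-F)^2\Bigr)^{1/2}\Bigr\rVert_{(r)}.
\end{equation}
If $F$ is a real polynomial in independent standard Gaussian variables, then the Maurey--Pisier inequality~\cite[Theorem~2.2]{Pisier} gives
\begin{equation}\label{eq:pisier}
\norm{F-\Ex F}_{(r)}\ll\sqrt r\,\bigl\lVert\,|\operatorname{grad}F|\,\bigr\rVert_{(r)}.
\end{equation}
The constants in \eqref{eq:bblm} and \eqref{eq:pisier} are absolute.

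\subsection{The pattern on one piece}

Let $q$ be a large integer, and put
\[
I=[0,q),\qquad L=\log q,\qquad\eta=L^{-8},\qquad\rho=\one_I^{*3}.
\]
Fix $p\in[1/L,1-1/L]$, and put
\[
T=L^{\varepsilon}p^{3/2}q\ge L^{-3/2}q.
\]
An event holds \emph{with high probability} if its probability tends to $1$ as $q\to\infty$, uniformly in all data other than $\gamma$.

Three simple facts will be used repeatedly.
\begin{enumerate}[label=(F\arabic*)]
\item If $u$ is supported on $[0,3q)$, then $\norm u_*\le2\max_{0\le j<20q}|\widehat u(j/(20q))|$. This follows from Bernstein's inequality $|\widehat u\,'|\le6\pi q\norm u_*$.
\item If $F_1,\ldots,F_m$ are $O(q)$ random variables with $\norm{F_i}_{(L)}\le a$, then $\norm{\max_i|F_i|}_{(L)}\ll a$. By Markov's inequality, $\max_i|F_i|\ll a$ with high probability.
\item If $S\ge0$ satisfies $\Prob(S>t)\ll qe^{-ct^2}$ for all $t>0$, with an absolute constant $c>0$, then $\norm S_{(5L)}\ll\sqrt L$, and $S\le L$ with high probability.
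\end{enumerate}

We begin with the effect of independent noise on convolution powers.

\begin{lemma}\label{lem:rounding}
Let $V\colon I\to[-1,1]$ satisfy $\norm{V^{*2}}_\infty\le2L\sqrt q$. Let $E(i)$, $i\in I$, be independent with mean zero, $|E(i)|\le1$ and $|V(i)+E(i)|\le1$. Suppose that $\sum_i\Ex E(i)^2\le3\eta q$. Then, with high probability,
\[
\norm{(V+E)^{*2}}_\infty\le3L\sqrt q,\qquad
\norm{(V+E)^{*3}-V^{*3}}_\infty\ll L^{-2}q.
\]
\end{lemma}

\begin{proof}
For $0\le j\le q$, let $V_j=V+E\one_{[0,j)}$. Then
\begin{equation}\label{eq:square-step}
V_{j+1}^{*2}(m)-V_j^{*2}(m)=2E(j)V_j(m-j)+E(j)^2\one_{\{2j\}}(m).
\end{equation}
The first terms on the right are martingale differences bounded by $2$, and the second terms have sum at most $1$. By \eqref{eq:azuma} and a union bound over $j$ and $m$, with high probability
\begin{equation}\label{eq:all-squares}
\norm{V_j^{*2}}_\infty\le3L\sqrt q\qquad(0\le j\le q).
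\end{equation}
Similarly,
\[
V_{j+1}^{*3}(m)-V_j^{*3}(m)=3E(j)V_j^{*2}(m-j)+O\bigl(E(j)^2\bigr).
\]
By Markov's inequality, $\sum_jE(j)^2\le L^{-2}q$ with high probability. Replace the term $3E(j)V_j^{*2}(m-j)$ by zero whenever $\norm{V_j^{*2}}_\infty>3L\sqrt q$. This changes nothing on the event \eqref{eq:all-squares}. The resulting martingale differences are bounded by $9L\sqrt q$, and their conditional variances have sum $O(L^2q\cdot\eta q)=O(L^{-6}q^2)$. By \eqref{eq:freedman}, their sum exceeds $L^{-2}q$ in absolute value with probability at most $2e^{-cL^2}$, for an absolute constant $c>0$. A union bound over $m$ finishes the proof.
\end{proof}

Let $X_0(i)$, $i\in I$, be independent $\{0,1\}$-valued variables of mean $p$, and put $Y=X_0-p\one_I$. A single value of $Y^{*3}$ is rarely as large as $T$.

\begin{lemma}\label{lem:moments}
For every $m$, we have $\Ex|Y^{*3}(m)|\ll T$ and $\Prob(|Y^{*3}(m)|>T/2)\ll L^{-130}$.
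\end{lemma}

\begin{proof}
Put $j=\lceil65/\varepsilon\rceil$, and expand $\Ex(Y^{*3}(m))^{2j}$ as a sum over $2j$ triples of indices, each with sum $m$. A term vanishes unless every index in it occurs at least twice. If it has $v$ distinct indices, then $v\le3j$, and the term is at most $p^v$ in absolute value.

Fix the pattern of equalities among the $6j$ indices. The $v$ distinct indices satisfy $2j$ linear equations. Each equation involves at most three of them, and each of them occurs in some equation. Choose equations one at a time, each involving an index absent from the earlier ones. This gives at least $v/3$ independent equations, so the pattern accounts for at most $q^{\lfloor2v/3\rfloor}$ terms. If $v<3j$, this is at most $q^{2j-1}$. Since $p\ge1/L$, it follows that
\[
\Ex(Y^{*3}(m))^{2j}\ll p^{3j}q^{2j}+q^{2j-1}\ll(L^{-\varepsilon}T)^{2j}.
\]
The two claims follow from H\"older's and Markov's inequalities.
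\end{proof}

The next lemma shows that the large values of $Y^{*3}$ can be collected into a sequence with very small Fourier transform.

\begin{lemma}\label{lem:excess}
With high probability, $\norm Y_*\le L\sqrt q$, $\norm{Y^{*2}}_\infty\le L\sqrt q$, and there is a real sequence $b$ supported on $[0,3q)$ such that
\[
\norm b_*\le L^{-45}q^{-1/2},\qquad\norm{Y^{*3}-\rho b}_\infty\ll T.
\]
Here $\rho b$ is the pointwise product.
\end{lemma}

\begin{proof}
Put $S=1+q^{-1/2}(\norm Y_*+\norm{Y^{*2}}_\infty)$. Apply \eqref{eq:azuma} to the real and imaginary parts of $\widehat Y$ at the points in (F1), and to the sum of \eqref{eq:square-step} with $V=0$ and $E=Y$. This gives
\begin{equation}\label{eq:S-tail}
\Prob(S>t)\ll qe^{-ct^2}\qquad(t>0)
\end{equation}
for an absolute constant $c>0$. The first two claims follow from (F3).

Let $\phi$ be a smooth real function with $|\phi'|\ll1$ and $|\phi''|\ll1/T$, and let $a_m\in[-1,1]$ be constants. Put
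\[
F=\sum_{0\le m<3q}a_m\phi(Y^{*3}(m)).
\]
Let $\nu_\phi$ be the number of $m\in[0,3q)$ for which $\phi$ does not vanish identically within distance $4S\sqrt q$ of $Y^{*3}(m)$. We claim that
\begin{equation}\label{eq:concentration}
\norm{F-\Ex F}_{(L)}\ll L^3q\,\norm{\nu_\phi}_{(L)}^{1/2}.
\end{equation}
Flipping $X_0(i)$ adds some $\sigma_i\in\{-1,1\}$ to $Y(i)$. It changes $Y^{*3}(m)$ by
\[
3\sigma_iY^{*2}(m-i)+3Y(m-2i)+\sigma_i\one_{\{3i\}}(m),
\]
which is at most $4S\sqrt q$ in absolute value. Hence only the $\nu_\phi$ values of $m$ counted above contribute to $F^{(i)}-F$. By Taylor's formula and the bound $q/T\le L^{3/2}$,
\[
F^{(i)}-F=3\sigma_i\sum_ma_m\phi'(Y^{*3}(m))Y^{*2}(m-i)+O\bigl(L^{3/2}S^2\nu_\phi\bigr).
\]
As a function of $i$, the sum is the convolution of the reflection of $Y^{*2}$ with a sequence of $\ell^2$-norm $O(\nu_\phi^{1/2})$. Its $\ell^2$-norm is therefore $O(\norm Y_*^2\nu_\phi^{1/2})$. Since $\nu_\phi\le3q$, we obtain
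\[
\Bigl(\sum_{i\in I}(F^{(i)}-F)^2\Bigr)^{1/2}\ll L^{3/2}qS^2\nu_\phi^{1/2}.
\]
By the Cauchy--Schwarz inequality and (F3),
\[
\norm{S^2\nu_\phi^{1/2}}_{(L)}\le\norm S_{(4L)}^2\norm{\nu_\phi}_{(L)}^{1/2}\ll L\norm{\nu_\phi}_{(L)}^{1/2}.
\]
Thus \eqref{eq:concentration} follows from \eqref{eq:bblm}.

Fix a smooth function $\chi\colon\mathbb R\to[0,1]$ with $\chi(x)=0$ for $|x|\le2$ and $\chi(x)=1$ for $|x|\ge3$. Put
\[
\psi(x)=x\chi(x/T),\qquad\psi_0(x)=T\chi(3x/T).
\]
Both functions are admissible in \eqref{eq:concentration}. Let $F_0=\sum_m\psi_0(Y^{*3}(m))$. Lemma~\ref{lem:moments} gives $\Ex F_0\ll L^{-130}qT$. The trivial bound $\nu_{\psi_0}\le3q$ gives $\norm{F_0-\Ex F_0}_{(L)}\ll L^3q^{3/2}$. Hence $\norm{F_0/T}_{(L)}\ll L^{-130}q$.

If $4S\sqrt q\le T$, then every $m$ counted by $\nu_\psi$ has $|Y^{*3}(m)|>T$, and so $\nu_\psi\le F_0/T$. By \eqref{eq:S-tail}, the event $4S\sqrt q>T$ has probability $O(e^{-\sqrt q})$. Therefore
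\begin{equation}\label{eq:few}
\norm{\nu_\psi}_{(L)}\ll L^{-130}q.
\end{equation}

Let $\mathcal M=[\eta q,3q-3-\eta q]$. The sequence $\rho$ is symmetric and unimodal, and $\rho(m)=\binom{m+2}2$ for $0\le m<q$. Hence $\rho(m)\ge(\eta q)^2/2$ on $\mathcal M$. Define
\[
b(m)=\frac{\psi(Y^{*3}(m))-\Ex\psi(Y^{*3}(m))}{\rho(m)}\qquad(m\in\mathcal M),
\]
and put $b(m)=0$ elsewhere. Apply \eqref{eq:concentration} and \eqref{eq:few} to the real and imaginary parts of $\widehat b(\theta)$. For every $\theta$, this gives
\[
\norm{\widehat b(\theta)}_{(L)}\ll(\eta q)^{-2}L^3q\,(L^{-130}q)^{1/2}=L^{-46}q^{-1/2}.
\]
By (F1) and (F2), $\norm b_*\le L^{-45}q^{-1/2}$ with high probability.

We have $|x-\psi(x)|\le3T$ and $|\psi(x)|\le|x|$ for all $x$. Thus Lemma~\ref{lem:moments} gives $|Y^{*3}(m)-\rho(m)b(m)|\ll T$ on $\mathcal M$. For $m\notin\mathcal M$, we have $Y^{*3}(m)=E^{*3}(m)$, where $E$ is the restriction of $Y$ to the indices with $i<\eta q$ or $i>q-1-\eta q$. There are at most $3\eta q$ such indices. By Lemma~\ref{lem:rounding} with $V=0$, with high probability $\norm{E^{*3}}_\infty\ll L^{-2}q\le T$.
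\end{proof}

We now construct the perturbation that will cancel $\rho b$. Let $c$ be a real sequence supported on $[0,3q)$ with $\norm c_*\le q^{-1/2}$. Let $G(i)$ and $G'(i)$, $i\in I$, be independent standard Gaussian variables, and define
\begin{equation}\label{eq:Z}
B(i)=\sum_{j,l\in I}c(i+j+l)G(j)G'(l)\quad(i\in I),\qquad Z=G+G'+B.
\end{equation}

\begin{lemma}\label{lem:gadget}
Let $y\colon I\to\mathbb R$ be fixed, with $\norm y_*\le L\sqrt q$. With high probability, $\norm G_*\le L\sqrt q$ and
\begin{align*}
\norm Z_\infty&\le L^6,\\
\norm{y*Z}_\infty,\ \norm{Z^{*2}}_\infty&\le L^6\sqrt q,\\
\norm{y^{*2}*Z}_\infty,\ \norm{y*Z^{*2}}_\infty,\ \norm{Z^{*3}-6\rho c}_\infty&\le L^6q.
\end{align*}
\end{lemma}

\begin{proof}
Put $S=2+q^{-1/2}(\norm G_*+\norm{G'}_*)$. By (F1) and the Gaussian tail bound, (F3) applies to $S$. This proves the claim about $G$.

The sequence $B$ is the restriction to $I$ of the convolution of $c$ with the reflections of $G$ and $G'$. Since $\int_0^1|\widehat{\one_I}(\theta)|\,d\theta\ll L$, we get $\norm Z_*\ll LS^2\sqrt q$. The same description shows that the derivative of the map $(G,G')\mapsto Z$ has $\ell^2$ operator norm at most
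\[
2+\norm c_*\bigl(\norm G_*+\norm{G'}_*\bigr)\le S.
\]
Let $F=(y^{*a}*Z^{*d})(m)$, where $a\ge0$, $d\ge1$ and $a+d\le3$. The gradient of $F$ with respect to $Z$ has length at most $d\norm y_*^a\norm Z_*^{d-1}$. By the chain rule, its gradient with respect to $(G,G')$ has length $O(L^2S^5q^{(a+d-1)/2})$. Hence \eqref{eq:pisier} and (F3) give
\[
\norm{F-\Ex F}_{(L)}\ll L^5q^{(a+d-1)/2}.
\]
By (F2), with high probability $|F-\Ex F|\ll L^5q^{(a+d-1)/2}$ for all $a$, $d$ and $m$. It remains to estimate the means.

Changing the sign of $G$ or of $G'$ preserves their joint distribution and changes the sign of $B$. Consequently
\[
\Ex Z=0,\qquad\Ex Z^{*2}=2\,\Ex G^{*2}+\Ex B^{*2},\qquad\Ex Z^{*3}=6\,\Ex(G*G'*B).
\]
Since $\Ex\,G(j)G'(l)B(i)=c(i+j+l)$ for $i,j,l\in I$, we have $\Ex Z^{*3}=6\rho c$. This deals with $d=1$ and $d=3$.

For $d=2$, let $g=\one_{\{0\}}$ or $g=y$. Then
\[
|\Ex(g*G^{*2})(m)|=\Bigl|\sum_{i\in I}g(m-2i)\Bigr|\le\sqrt q\,\norm g_2.
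\]
Next, put $\tau=\one_I^{*2}$, so that $\norm\tau_2\le q^{3/2}$. For $i,i'\in I$,
\[
\Ex B(i)B(i')=\sum_t\tau(t)c(i+t)c(i'+t).
\]
Write $c_\theta(x)=e^{-2\pi ix\theta}c(x)$, and detect the conditions $i,i'\in I$ by Fourier inversion. This gives
\[
|\Ex(g*B^{*2})(m)|\le\int_0^1\!\!\int_0^1|\widehat{\one_I}(\theta)\widehat{\one_I}(\theta')|\sum_t\tau(t)\,|(g*c_\theta*c_{\theta'})(m+2t)|\,d\theta\,d\theta'.
\]
By the Cauchy--Schwarz inequality, the sum over $t$ is at most $\norm\tau_2\norm c_*^2\norm g_2\le\sqrt q\,\norm g_2$. Thus $|\Ex(g*Z^{*2})(m)|\ll L^2\sqrt q\,\norm g_2$. Since $\norm y_2\le L\sqrt q$, the lemma follows.
\end{proof}

Combining the three steps gives the pattern that we will place on each piece.

\begin{proposition}\label{prop:pattern}
Let $q$ be sufficiently large in terms of $\gamma$, and let $p\in[1/L,1-1/L]$. There is a random function $X\colon I\to\{0,1\}$ such that $W=X-p\one_I$ has the following properties.
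\begin{enumerate}[label=\textup{(\alph*)}]
\item Every outcome satisfies $\norm{W^{*2}}_\infty\le3L\sqrt q$ and $\norm{W^{*3}}_\infty\ll L^\varepsilon p^{3/2}q$.
\item For every fixed $g\colon I\to\mathbb R$,
\[
\Prob\Bigl(\Bigl|\sum_{i\in I}g(i)W(i)\Bigr|>3L\norm g_2\Bigr)\le20e^{-L^2/2}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We run an experiment in three stages, and stop if a stage fails. Put $\kappa=L^{-15}$.

First choose $Y$. This stage succeeds if the conclusions of Lemma~\ref{lem:excess} hold. In that case, put
\[
c=-\frac{(1-\eta)^3}{6\kappa^3}\,b,
\]
so that $\norm c_*\le q^{-1/2}$.

Next choose $G$ and $G'$ independently of $Y$, and define $Z$ by \eqref{eq:Z}. This stage succeeds if the conclusions of Lemma~\ref{lem:gadget} hold with $y=Y$. In that case, put $V=(1-\eta)Y+\kappa Z$. Expanding the convolution powers gives $\norm{V^{*2}}_\infty\le2L\sqrt q$ and, uniformly on $\mathbb Z$,
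\[
V^{*3}=(1-\eta)^3Y^{*3}+6\kappa^3\rho c+O(\kappa L^6q)=(1-\eta)^3(Y^{*3}-\rho b)+O(L^{-9}q).
\]
Thus $\norm{V^{*3}}_\infty\ll T$. Moreover, $|\kappa Z(i)|\le\eta/L\le\eta\min\{p,1-p\}$. Hence
\[
p+V(i)=(1-\eta)X_0(i)+\eta p+\kappa Z(i)
\]
lies in $[0,\eta]\cup[1-\eta,1]$ for every $i\in I$.

Finally, choose $X(i)\in\{0,1\}$ with mean $p+V(i)$, independently given the first two stages. Then $W=V+E$, where the $E(i)$ are conditionally independent, with mean zero and variance at most $\eta$. This stage succeeds if the conclusions of Lemma~\ref{lem:rounding} hold. Since $L^{-2}q\le T$, they imply the bounds in (a).

Let $\Omega$ be the event that all three stages succeed. For large $q$, we have $\Prob(\Omega)\ge1/2$. We take the distribution of $X$ conditional on $\Omega$, so (a) holds.

To prove (b), return to the unconditioned experiment. By \eqref{eq:azuma} or the Gaussian tail bound, each of $\langle g,Y\rangle$, $\langle g,G\rangle$, $\langle g,G'\rangle$ and $\langle g,E\rangle$ exceeds $L\norm g_2$ in absolute value with probability at most $2e^{-L^2/2}$. Given $Y$ and $G$, the variable $\langle g,B\rangle$ is a centered Gaussian with standard deviation at most $\norm c_*\norm G_*\norm g_2$. If $\norm G_*\le L\sqrt q$, it therefore exceeds $L^2\norm g_2$ in absolute value with probability at most $2e^{-L^2/2}$. Hence, on $\Omega$ and outside an event of probability at most $10e^{-L^2/2}$,
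\[
|\langle g,W\rangle|\le\bigl(2L+\kappa(2L+L^2)\bigr)\norm g_2\le3L\norm g_2.
\]
Conditioning on $\Omega$ at most doubles this probability.
\end{proof}

\subsection{The infinite set}

We first treat the weight that $\one_A$ will imitate. Given numbers $p_k\in(0,1]$ for $k\ge0$, with $p_0=1$, define
\begin{equation}\label{eq:u}
u(0)=1,\qquad u(n)=p_k\quad(2^k\le n<2^{k+1}),\qquad\delta_k=\Bigl|\log\frac{p_k}{p_{k-1}}\Bigr|\quad(k\ge1).
\end{equation}

\begin{lemma}\label{lem:weight}
There are absolute constants $\delta,c_0>0$ with the following property. If $\delta_k\le\delta$ for every $k$, then
\[
\Delta u^{*3}(n)\ge c_0nu(n)^3\qquad(n\ge100).
\]
If also $\delta_k\to0$, then $\Delta u^{*3}(n)\sim nu(n)^3$ and $\sum_{x\le n}u(x)\sim nu(n)$.
\end{lemma}

\begin{proof}
Assume that $\delta\le1/4$. For $0\le x\le n$ and $n\ge1$, we then have
\begin{equation}\label{eq:u-ratio}
\Bigl(\frac{x+1}{4n}\Bigr)^{1/2}\le\frac{u(x)}{u(n)}\le\Bigl(\frac{4n}{x+1}\Bigr)^{1/2}.
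\end{equation}
It follows that $u^{*2}(m)\ll nu(n)^2$ for $m\le n$, and that $u^{*3}(n-1)\gg n^2u(n)^3$ for $n\ge100$. The implied constants in this proof are absolute.

Let $U(z)=\sum_nu(n)z^n$. Differentiation gives
\[
z\bigl((1-z)U^3\bigr)'=2zU^3+3U^2\cdot z\bigl((1-z)U\bigr)'.
\]
Comparing coefficients, we obtain
\[
n\,\Delta u^{*3}(n)=2u^{*3}(n-1)+3\sum_{m=1}^nm\,\Delta u(m)\,u^{*2}(n-m).
\]
Only the terms $m=2^k$ with $k\ge1$ can be nonzero. For these, \eqref{eq:u-ratio} gives $|\Delta u(2^k)|\ll\delta_ku(n)(n/2^k)^{1/2}$. Therefore
\begin{equation}\label{eq:u-increment}
n\,\Delta u^{*3}(n)=2u^{*3}(n-1)+O\Bigl(n^{3/2}u(n)^3\sum_{2\le2^k\le n}\delta_k2^{k/2}\Bigr).
\end{equation}
The error term is $O(\delta n^2u(n)^3)$. This proves the first claim if $\delta$ is small enough.

Now suppose that $\delta_k\to0$. Then the error term in \eqref{eq:u-increment} is $o(n^2u(n)^3)$. For fixed $\zeta>0$, we have $u(x)/u(n)\to1$ uniformly for $\zeta n\le x\le n$. By \eqref{eq:u-ratio}, $\sum_{x<\zeta n}u(x)\ll\sqrt\zeta\,nu(n)$ for large $n$. Hence the triples with an entry below $\zeta n$ contribute $O(\sqrt\zeta\,n^2u(n)^3)$ to $u^{*3}(n-1)$. Letting $\zeta\to0$, we get $\sum_{x\le n}u(x)\sim nu(n)$ and $u^{*3}(n-1)\sim n^2u(n)^3/2$.
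\end{proof}

Let $f$ be as in Theorem~\ref{thm:main}, and let $k_0$ be sufficiently large in terms of $f$ and $\gamma$. Put $p_k=1$ for $k<k_0$, and
\[
p_k=\min\Bigl\{1-k^{-2/3},\ \max\bigl\{f(2^k),e^{-\delta(k-k_0)}\bigr\}\Bigr\}\qquad(k\ge k_0).
\]
Define $u$ and $\delta_k$ by \eqref{eq:u}. For $k\ge k_0$, the logarithm of each of the three sequences in the definition changes by at most $\delta$ from one term to the next. This property is preserved by maxima and minima. Also $p_{k_0}=1-k_0^{-2/3}$. Thus $\delta_k\le\delta$ for all $k$. Since $f(2^k)\ge k^{-\gamma}$ for $k\ge k_0$, we have
\begin{equation}\label{eq:pk}
k^{-\gamma}\le p_k\le1-k^{-2/3}\qquad(k\ge k_0),
\end{equation}
and $p_k\sim f(2^k)$. In particular, $\delta_k\to0$ and $u(n)\sim f(n)$.

For $k\ge k_0$, let $J_k$ be the largest power of $2$ not exceeding $k/(\log k)^3$. Split $[2^k,2^{k+1})$ into $J_k$ equal intervals, called the \emph{pieces of level $k$}. A piece $P$ of level $k$ has length $M_P=2^k/J_k$. The following lemma assigns well-separated scales to pieces of nearby levels.

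\begin{lemma}\label{lem:scales}
One can assign an integer $s(P)\in[k/4,k/2]$ to each piece $P$ of level $k$ so that any two distinct pieces $P,Q$, of levels $k\le k'$, satisfy
\begin{equation}\label{eq:separation}
(k'-k)+|s(P)-s(Q)|\ge22\log_2k'.
\end{equation}
\end{lemma}

\begin{proof}
Treat the pieces from left to right. A piece of level $k'$ is constrained only by earlier pieces of level greater than $k'-22\log_2k'$. There are $O(k'/(\log k')^2)$ of these, and each excludes $O(\log k')$ values. Since $k_0$ is large, some integer in $[k'/4,k'/2]$ remains available.
\end{proof}

Let $P$ be a piece of level $k$. Split it into $q_P=M_P/\ell_P$ consecutive \emph{cells} of length $\ell_P=2^{s(P)}$, numbered from $0$. Then
\begin{equation}\label{eq:qP}
2^{k/2}/k\le q_P\le2^{3k/4},\qquad k/3\le\log q_P\le k.
\end{equation}
By \eqref{eq:pk}, Proposition~\ref{prop:pattern} applies with $q=q_P$ and $p=p_k$. Choose the resulting patterns $X_P$ independently for all pieces. Let $A$ consist of $[0,2^{k_0})$ together with the $i$th cell of $P$ whenever $X_P(i)=1$. Let $W_P$ be equal to $X_P(i)-p_k$ on the $i$th cell of $P$, and to zero outside $P$. Then
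\[
\one_A=u+\sum_PW_P.
\]

The sequence $W_P$ is the convolution of $\one_{[0,\ell_P)}$ with a copy of the centered pattern placed on a progression of difference $\ell_P$. On every residue class modulo $\ell$, the absolute values of
\[
\one_{[0,\ell)}^{*2},\qquad\Delta\one_{[0,\ell)}^{*2},\qquad\Delta\one_{[0,\ell)}^{*3}
\]
have sums at most $\ell$, $2$ and $2\ell$, respectively. Hence Proposition~\ref{prop:pattern}(a) gives
\begin{equation}\label{eq:piece-square}
\norm{W_P^{*2}}_\infty\le3k\sqrt{\ell_PM_P},\qquad\norm{\Delta W_P^{*2}}_\infty\le6k\sqrt{M_P/\ell_P},
\end{equation}
and
\begin{equation}\label{eq:piece-cube}
\norm{\Delta W_P^{*3}}_\infty\ll k^\varepsilon p_k^{3/2}M_P.
\end{equation}

To control the interaction of different pieces, we use their independence. For $K\ge k_0$, let $\mathcal P_K$ be the set of pieces with level in $[K/10,K]$. Then $|\mathcal P_K|\le K^2$.

\begin{lemma}\label{lem:outcome}
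With positive probability, the following holds. Let $K\ge k_0$ and $P\in\mathcal P_K$, and let $g$ be one of
\[
\one_{\Nzero},\qquad u,\qquad W_Q,\qquad W_Q*W_{Q'},\qquad\Delta(W_Q*W_{Q'}),
\]
where $Q,Q'\in\mathcal P_K\setminus\{P\}$ are not necessarily distinct. Then, for $0\le x<2^{K+2}$,
\begin{align}
|(W_P*g)(x)|&\le3K\sqrt{\ell_PM_P}\,\norm g_\infty,\label{eq:linear}\\
|\Delta(W_P*g)(x)|&\le6K\sqrt{M_P/\ell_P}\,\norm g_\infty.\label{eq:linear-diff}
\end{align}
\end{lemma}

\begin{proof}
Condition on all patterns other than $X_P$. This fixes $g$. Both left-hand sides are then absolute values of linear forms in the $q_P$ entries of the centered pattern. The coefficients are at most $\ell_P\norm g_\infty$ in absolute value in \eqref{eq:linear}. In \eqref{eq:linear-diff}, the sum over each cell telescopes, so they are at most $2\norm g_\infty$. By \eqref{eq:qP}, we have $K/30\le\log q_P\le K$. Thus Proposition~\ref{prop:pattern}(b) shows that each inequality fails with probability at most $20e^{-K^2/1800}$. For a given $K$, there are $O(K^62^K)$ inequalities. Since $k_0$ is large, the sum of all failure probabilities is less than $1$.
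\end{proof}

From now on, fix an outcome as in Lemma~\ref{lem:outcome}. We compare the increments of $R_3$ with those of $u^{*3}$.

\begin{proposition}\label{prop:error}
Let $K\ge k_0$ and $2^K\le n<2^{K+1}$. Then
\[
|\Delta R_3(n)-\Delta u^{*3}(n)|\ll K^{-\varepsilon}(\log K)^3\,nu(n)^3,\qquad
\Bigl|A(n)-\sum_{x\le n}u(x)\Bigr|\ll n^{9/10}.
\]
The implied constants do not depend on $k_0$.
\end{proposition}

\begin{proof}
Put $N=2^K$. Let $W^+=\sum_{P\in\mathcal P_K}W_P$, and let $W^-$ be the sum of $W_P$ over the pieces of level less than $K/10$. Then $\one_A=u+W^-+W^+$ on $[0,2N)$. All three summands are bounded by $1$ in absolute value, and $\norm{W^-}_1\le2N^{1/10}$. For $P\in\mathcal P_K$, we have $\ell_PM_P\le N^{3/2}$. Hence \eqref{eq:linear} with $g=\one_{\Nzero}$ proves the second claim.

For all $Q,Q'\in\mathcal P_K$, we have
\begin{equation}\label{eq:pairs}
\norm{W_Q*W_{Q'}}_\infty\le3K\sqrt{\ell_QM_Q}.
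\end{equation}
This is \eqref{eq:piece-square} if $Q=Q'$, and \eqref{eq:linear} otherwise. We expand $\Delta(u+W^-+W^+)^{*3}(n)$ and divide the terms other than $\Delta u^{*3}(n)$ into three classes.

\smallskip
\emph{Terms containing $u$ or $W^-$.}
Apply $\Delta$ to a factor $u$ if there is one, and to a factor $W^-$ otherwise. The resulting factor has $\ell^1$-norm $O(N^{1/10})$ on $[0,2N)$. The other two factors are not both $u$. If one of them is $W^-$, their convolution is $O(N^{1/10})$. Otherwise it is $u*W^+$ or $W^+*W^+$, which is $O(K^5N^{3/4})$ on $[0,2N)$ by \eqref{eq:linear} and \eqref{eq:pairs}. These terms therefore contribute $O(N^{9/10})$.

\smallskip
The remaining terms are $\Delta(W_P*W_Q*W_{Q'})(n)$, with $P,Q,Q'\in\mathcal P_K$.

\smallskip
\emph{Terms in which the three pieces are not all equal.}
Label the pieces so that $P\notin\{Q,Q'\}$, and so that $P$ has the largest cell length if all three are distinct. If $\ell_Q\le\ell_P$, apply \eqref{eq:linear-diff} with $g=W_Q*W_{Q'}$, and then \eqref{eq:pairs}. If $\ell_Q>\ell_P$, then $Q=Q'$. In this case, apply \eqref{eq:linear} with $g=\Delta W_Q^{*2}$, and then \eqref{eq:piece-square}. In both cases, the term is at most
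\[
18K^2\bigl(M_PM_Q\,2^{-|s(P)-s(Q)|}\bigr)^{1/2}
\]
in absolute value. Let $k\le k'$ be the levels of $P$ and $Q$ in some order. By \eqref{eq:separation},
\[
M_PM_Q\,2^{-|s(P)-s(Q)|}\le4^{k'}2^{-(k'-k)-|s(P)-s(Q)|}\le\frac{4^{k'}}{(k')^{22}}\le\frac{N^2}{K^{22}}.
\]
There are at most $K^6$ such terms, so together they contribute $O(NK^{-3})$.

\smallskip
\emph{Terms in which the three pieces are equal.}
If $P=[a,a')$, then $\Delta W_P^{*3}$ is supported on $[3a,3a')$. These intervals are disjoint for distinct pieces, so at most one piece contributes at $n$. Its level $k$ lies between $K-2$ and $K$, and hence $p_k\ll u(n)$. By \eqref{eq:piece-cube}, the contribution is
\[
O\bigl(K^{\varepsilon-1}(\log K)^3\,Nu(n)^{3/2}\bigr).
\]

\smallskip
By \eqref{eq:pk}, we have $u(n)^{-3/2}\le K^{3\gamma/2}=K^{1-2\varepsilon}$. Thus the last contribution satisfies the required bound. So do the first two, because $u(n)^3\ge K^{-2}$.
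\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:weight} and Proposition~\ref{prop:error},
\[
A(n)\sim nf(n),\qquad\Delta R_3(n)\sim nf(n)^3.
\]
The constants in those two results do not depend on $k_0$. Since $k_0$ is large, they also give $\Delta R_3(n)>0$ for every $n\ge2^{k_0}$. For $0\le n<2^{k_0}$, the set $A$ contains $[0,n]$, and so $\Delta R_3(n)=n+1>0$. We pass to larger $h$ by convolution, as in~\cite{SY}. Since $0\in A$,
\[
\Delta R_h(n)=\bigl(\Delta R_3*\one_A^{*(h-3)}\bigr)(n)\ge\Delta R_3(n)>0\qquad(n\ge0).
\]
This proves (i).

From here on, implied constants may also depend on $f$ and $h$. Iterating the definition of slow variation over dyadic intervals shows that, for every fixed $\zeta>0$,
\begin{equation}\label{eq:potter}
\frac{f(m)}{f(n)}\ll_\zeta\max\Bigl\{\frac mn,\frac nm\Bigr\}^\zeta\qquad(m,n\ge1).
\end{equation}
We prove (ii) by induction, the case $h=3$ being known. Suppose that it holds for some $h\ge3$. By slow variation and \eqref{eq:potter} with $\zeta=1/(2h)$, we have
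\[
\Delta R_h(m)=f(n)^h\Bigl(\frac{m^{h-2}}{(h-2)!}+o(n^{h-2})\Bigr),\qquad A(m)=f(n)\bigl(m+o(n)\bigr),
\]
uniformly for $0\le m\le n$. Partial summation now gives
\[
\Delta R_{h+1}(n)=\sum_{a\in A,\ a\le n}\Delta R_h(n-a)\sim\frac{f(n)^{h+1}n^{h-1}}{(h-1)!}.
\]
This proves (ii).

For (iii), let $\sigma$ be a permutation of $\{1,\ldots,h\}$, and let $R_\sigma(n)$ count the ordered representations of $n$ fixed by $\sigma$. Summing over the stabilizer of each representation gives
\[
h!\,R_h^{\le}=\sum_\sigma R_\sigma,\qquad h!\,R_h^{<}=\sum_\sigma\operatorname{sgn}(\sigma)R_\sigma.
\]
The identity permutation contributes $R_h$. If $\sigma$ has at most $h-2$ cycles, then $R_\sigma(n)\ll n^{h-3}$. Every other $\sigma$ is a transposition, and has a fixed point because $h\ge3$. In that case $R_\sigma=\one_A*g$, where $0\le g(m)\le(m+1)^{h-3}$ for $m\ge0$. Only $O(n^{3/4})$ cells meet $[0,n]$, so $\sum_{x\le n}|\Delta\one_A(x)|\ll n^{3/4}$. Hence $|\Delta R_\sigma(n)|\ll n^{h-9/4}$. It follows that both $h!\,\Delta R_h^{\le}(n)$ and $h!\,\Delta R_h^{<}(n)$ are equal to $\Delta R_h(n)+O(n^{h-9/4})$. By (ii), this is positive for all large $n$.
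\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:densities}]
Define $f\colon\mathbb N\to(0,1]$ by
\[
f(n)=\max\Bigl\{(\log(n+2))^{-1/2},\ \alpha+(\beta-\alpha)\sin^2\bigl(\log\log(n+2)\bigr)\Bigr\}.
\]
For $n\le m\le2n$, we have $|f(m)-f(n)|\ll1/\log n=o(f(n))$. Thus $f$ is slowly varying. Moreover, $\liminf f(n)=\alpha$ and $\limsup f(n)=\beta$. Theorem~\ref{thm:main} with $\gamma=3/5$ gives the required set.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $N$ be large, and put $z=e^{-1/N+2\pi i\theta}$. Define
\[
F(z)=\sum_{a\in A}z^a,\qquad D(z)=(1-z)F(z)^3=\sum_{n\ge0}\Delta R_3(n)z^n.
\]
By Parseval's identity,
\[
\int_0^1|F(z)|^2\,d\theta\ge e^{-2}A(N)\gg Nf(N).
\]
The bound \eqref{eq:potter} holds for every slowly varying $f$. Using it with $\zeta=1/6$, we also get
\[
\int_0^1|D(z)|^2\,d\theta\ll1+\sum_{n\ge1}n^2f(n)^6e^{-2n/N}\ll N^3f(N)^6.
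\]
Finally, $\int_0^1|1-z|^{-1}\,d\theta\ll\log N$. Since $|F|^2=|D|^{2/3}|1-z|^{-2/3}$, H\"older's inequality gives
\[
Nf(N)\ll\Bigl(\int_0^1|D(z)|^2\,d\theta\Bigr)^{1/3}\Bigl(\int_0^1\frac{d\theta}{|1-z|}\Bigr)^{2/3}\ll Nf(N)^2(\log N)^{2/3}.
\]
Therefore $f(N)\gg(\log N)^{-2/3}$.
\end{proof}

\end{document}
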